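\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Classification of Closed-Form Solutions of the Fisher,\\ Nagumo and Generic Polynomial Diffusion Equations
\par}

{\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{145mm}{\small
Closed-form solutions of semilinear diffusion equations $u_t=u_{xx}+f(u)$ with polynomial $f$ are classified
without any ansatz or invariance assumption.
The class of functions considered contains the elementary, Liouvillian, holonomic and elliptic functions
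and is closed under solving first-order algebraic differential equations.
The complete list is obtained for the Fisher equation and for every cubic source.
Apart from solutions depending on a single variable $t$ or $x$, it consists of the Ablowitz--Zeppetella waves in the first case
and of the solutions given by the known nonclassical reductions in the second case.
If $f$ has degree $4$ or at least $6$ and its roots have nonzero variance, then every closed-form solution
with $u_x\ne0$ is a traveling wave with one of at most three explicit speeds, and it is stationary when the degree is even.
The proofs include a given solution in an algebraic one-parameter family and use differential polynomials which have no poles on this family.
}\par\vspace{5mm}}

\section{Introduction}

Reaction--diffusion equations describe the spreading of genes, flames and nerve impulses.
Their exact solutions are used as explicit models of fronts and of front interaction, and as tests for numerical schemes.
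Much of the group analysis of these equations is carried out in order to construct such solutions.
It is therefore important to know when the search is finished.

We study this question for the class
\begin{equation}\label{eq}
u_t=u_{xx}+f(u),
\end{equation}
where $f$ is a complex polynomial of degree $m\ge2$.
For $m=2$ the class contains the Fisher equation, and for $m=3$ it contains the Nagumo, Newell--Whitehead and Zeldovich equations.
Lie symmetries of~\eqref{eq} were classified in~\cite{Dor}, and nonclassical symmetries with a nonzero coefficient of $\p_t$ in~\cite{AHB,CM,FS}.
Explicit traveling waves of the Fisher equation are due to Ablowitz and Zeppetella~\cite{AZ}.
For cubic sources there are also the two-phase solutions of Kawahara and Tanaka~\cite{KT} and solutions in elliptic functions~\cite{AHB,CM,NB}.
Vaneeva, Popovych and Sophocleous~\cite{VPS} found that some elliptic solutions had been overlooked and that some published ones were equivalent to earlier ones.
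They also transferred the solutions to variable coefficient equations; see~\cite{VBZS,VPS2} for continuations of that work.

These results describe what a particular method produces and do not bound what other methods may produce.
Even the nonclassical method has a singular (``no-go'') case, whose determining equation is as hard as~\eqref{eq} itself~\cite{KP}.
The completeness theorems known to us concern traveling waves, that is, ordinary differential equations.
The closest one is the theorem of Gasull and Giacomini~\cite{GG} that a Fisher front which is algebraically dependent with its derivative
is an Ablowitz--Zeppetella front.
Invariant algebraic curves of Li\'enard systems were studied with Puiseux series by Demina~\cite{Dem},
and elliptic and meromorphic traveling waves were studied with Laurent series in~\cite{CoM,Ere}.

The aim of this paper is to prove completeness for the partial differential equation.
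We call a function closed-form if it can be built in finitely many steps by the classical operations of Painlev\'e and Umemura
and by solving first-order algebraic differential equations.
We determine all closed-form solutions of~\eqref{eq} for quadratic $f$ with distinct roots (theorem~\ref{ThFisher}) and for all cubic~$f$ (theorem~\ref{ThCubic}).
In both cases the known solutions turn out to be the only ones.
For $m=4$ and $m\ge6$ we prove that, under one explicit inequality on~$f$, only spatially homogeneous solutions and traveling waves with at most three speeds remain (theorem~\ref{ThHigh}).
The inequality holds, for example, if the roots of $f$ are real and not all equal.

The first step follows the irreducibility proofs for the Painlev\'e equations~\cite{Nis,Ume2}:
a closed-form solution is turned into a rational function on an algebraic curve.
The genus of the curve and the number of poles are not known in advance.
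At each pole we obtain a Weiss--Tabor--Carnevale expansion~\cite{WTC} without logarithms.
Such expansions and their compatibility conditions are familiar for equations~\eqref{eq}, see, e.g.,~\cite{CT,FKW}.
Two further ideas convert this local information into a classification.
First, the speed of a pole is again a closed-form function, so the same construction can be applied to the compatibility condition.
Second, certain differential polynomials in $u$ are regular at all the admissible poles and are thus constant on the curve.

The paper is organized in the following way.
Closed-form functions and the associated curves are introduced in section~\ref{SecClosed}, and poles of solutions are studied in section~\ref{SecPoles}.
Sections~\ref{SecFisher}, \ref{SecCubic} and~\ref{SecHigh} treat quadratic, cubic and higher-degree sources, respectively.
Section~\ref{SecAppl} contains consequences for variable coefficient equations and for singular reduction operators.
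The cases left open are listed in the conclusion, and one series computation is given in the appendix.

\section{Closed-form functions and algebraic families}\label{SecClosed}

All functions are meromorphic on a domain in $\CC^2$, which is shrunk when necessary.
Real analytic solutions are included via their local complex extensions.
A differential field is a field containing $\CC$ with two commuting $\CC$-linear derivations $\p_t$ and~$\p_x$.
We write $K\langle y\rangle$ for the differential field generated by a tuple $y$ over~$K$.

\begin{definition}\label{DefClosed}
A finite tuple of functions is \emph{closed-form} if it lies in the last field of a tower
$\CC=K_0\subset K_1\subset\dots\subset K_n$ of differential fields of meromorphic functions, where each step is of one of two kinds:

(a) $K_j$ has transcendence degree at most one over $K_{j-1}$;

(b) $K_j=K_{j-1}(\mathsf g)$ is generated by the coordinates of a holomorphic map $\mathsf g$ to a connected complex algebraic group $\mathsf G$,
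and the logarithmic derivatives $\mathsf g_t\mathsf g^{-1}$ and $\mathsf g_x\mathsf g^{-1}$ belong to $K_{j-1}\otimes\mathop{\rm Lie}\mathsf G$.
\end{definition}

Steps (a) adjoin $t$, $x$, algebraic functions, exponentials, integrals of closed forms
and solutions of compatible first-order algebraic systems with one unknown.
Steps (b) adjoin solutions of compatible linear systems of any finite rank, and abelian functions of previously constructed functions.
In particular, the definition covers Umemura's classical functions~\cite{Ume1},
and hence all finite expressions in elementary, elliptic, Bessel, Whittaker and hypergeometric functions.

\begin{definition}
A \emph{differential curve} is an extension $F/K$ of differential fields such that $K$ is algebraically closed
and $F$ is a finitely generated field of transcendence degree one over~$K$.
\end{definition}

\begin{lemma}\label{LemFamily}
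Let $y$ be a closed-form tuple whose entries are not all constant.
There are a differential curve $F/K$ and a differential embedding of $\CC\langle y\rangle$ into $F$ over $\CC$
whose image is not contained in~$K$. Moreover, every finite tuple from $K$ is closed-form.
\end{lemma}

\begin{proof}
Take a tower for $y$ and the least $j$ such that $y$ is algebraic over $K_j$. Then $j\ge1$.
Let $L$ be the algebraic closure of $K_{j-1}$.
If the $j$th step is of kind (a), we put $K=L$ and $F=K\langle y\rangle$.

For a step of kind (b), let $K$ be the algebraic closure of $K_j$.
We use Kolchin's theorem on $\mathsf G$-primitives \cite[Chapter~VI, \S7]{Kol}:
since the constants of $L(\mathsf g)$ are $\CC$, the locus of $\mathsf g$ over $L$ is the coset $\mathsf g\mathsf H$
of a connected algebraic subgroup $\mathsf H\subset\mathsf G$ defined over~$\CC$.
The left-invariant vector fields from $\mathop{\rm Lie}\mathsf H$ thus span the derivations of $K$ over~$L$.
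We choose one of them, $X$, with $Xy\ne0$.
Let $\Gamma\subset\mathsf H$ be an irreducible complex algebraic curve which is smooth at the identity,
with a local parameterization $\gamma(\epsilon)$ satisfying $\gamma'(0)=X$. We regard $\epsilon$ as a constant.

The point $\mathsf g\gamma(\epsilon)$ lies on the locus of $\mathsf g$ and has the same logarithmic derivatives.
It defines a differential embedding $\sigma\colon L(\mathsf g)\to K[[\epsilon]]$ with $\sigma(a)=a+\epsilon Xa+\cdots$.
By Hensel's lemma $\sigma$ extends to $K$ with the same properties.
The tuple $\sigma(y)$ is algebraic over $K(\Gamma)$ and is not contained in~$K$, so we can put $F=K(\Gamma)(\sigma(y))$.

In both cases $K$ is algebraic over a field of the tower, which gives the last assertion.
\end{proof}

Let $F/K$ be a differential curve. We will often use the fact that an element of $F$ without poles belongs to~$K$,
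and that such an element is zero if it vanishes at one place.

Fix a place, with valuation $v$ and uniformizer~$\zeta$, $v(\zeta)=1$.
The notations $w=O(w')$ and $w=o(w')$ mean $v(w)\ge v(w')$ and $v(w)>v(w')$, respectively.
Each derivation $\p\in\{\p_t,\p_x\}$ extends to the completion $K((\zeta))$ by termwise differentiation.
Put $e(\p)=\max\{0,1-v(\p\zeta)\}$. Then
\begin{equation}\label{order}
v(\p w)\ge v(w)-e(\p),\quad\mbox{with equality if $e(\p)>0$ and $v(w)\ne0$.}
\end{equation}
We call the place \emph{fixed} if $e(\p_x)=e(\p_t)=0$, \emph{characteristic} if $e(\p_x)=0<e(\p_t)$, and \emph{transversal} if $e(\p_x)>0$.

\begin{lemma}\label{LemNormal}
At a transversal place with $e=e(\p_x)$ the completion has the form $k((s^{1/e}))$, where
\[
\p_x=\p_s,\qquad \p_t=\delta-c\p_s,
\]
$c\in k$, and $\delta$ is a derivation of $k$ acting on coefficients.
In particular, $e(\p_t)=e$ if $c\ne0$ and $e(\p_t)=0$ if $c=0$.
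If $k$ is identified with $K$ by taking values at the place, then $\delta=\p_t+c\p_x$ on~$K$,
and the element $a\in K\subset F$ has the expansion $\sum_j(\p_x^ja)s^j/j!$.

At a characteristic place with $e=e(\p_t)$ the completion is $k((\tau^{1/e}))$, where $\p_t=\p_\tau$ and $\p_x$ acts on coefficients.
\end{lemma}

\begin{proof}
At a transversal place, successive comparison of coefficients shows that $\p_x$ maps $\zeta K[[\zeta]]$ bijectively onto $\zeta^{1-e}K[[\zeta]]$.
Hence there is $s$ with $s_x=1$ and $v(s)=e$, and the kernel $k$ of $\p_x$ is mapped isomorphically onto the residue field~$K$.
The completion is therefore $k((s^{1/e}))$.
Since the derivations commute, $\p_t$ preserves $k$ and $c=-s_t\in k$.
All $x$-derivatives of $a\in K$ are regular, which gives the expansion of~$a$ and then the formula for~$\delta$.
At a characteristic place we exchange $t$ and~$x$. The element $\tau_x$ lies in $k$ and has positive valuation, so it is zero.
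\end{proof}

We call $c$ the \emph{speed} of the transversal place and denote $\delta$ also by a dot.

\section{Poles of solutions}\label{SecPoles}

In this section $F/K$ is a differential curve and $u\in F\setminus K$ is a solution of~\eqref{eq} with $u_x\ne0$.
It has at least one pole.
By lemma~\ref{LemFamily}, every closed-form solution with $u_x\ne0$ can be replaced by such an element.
The replacement does not change the set of algebraic differential equations with complex coefficients satisfied by the solution.
Let $f_m$ be the leading coefficient of~$f$, and $\alpha=2/(m-1)$.

\begin{lemma}\label{LemPoles}
{\rm(i)} At a place where $u$ is regular, all derivatives of $u$ are regular.

{\rm(ii)} Every pole of $u$ is transversal, and there $u=\sum_{\mu\ge0}a_\mu s^{\mu-\alpha}$, where $f_ma_0^{m-1}=-\alpha(\alpha+1)$.

{\rm(iii)} At a pole of $u$, the leading exponent of a nonzero series $w$ satisfying
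$w_t=w_{xx}+(f'(u)+o(s^{-2}))w$ is $-\alpha-1$ or $\alpha+2$.
\end{lemma}

\begin{proof}
(i) This is clear at a fixed place. At other places the expansion of $u$ has only integer exponents.
Indeed, the least noninteger exponent would give a term of $u_{xx}$ (transversal case) or of $u_t$ (characteristic case)
which cannot cancel in~\eqref{eq}.

(ii) At a fixed pole nothing balances $f(u)$.
At a characteristic pole $u_t$ must balance $f(u)$, so $u$ has the leading exponent $-\alpha/2$ in~$\tau$, and $f'(u)=-(1+\alpha/2)\tau^{-1}+\cdots$.
The equation $(u_x)_\tau=(u_x)_{xx}+f'(u)u_x$ then forces $u_x$ to have the leading exponent $-1-\alpha/2$.
This contradicts $v(u_x)\ge v(u)$.
At a transversal pole $u_{xx}$ must balance $f(u)$, which gives the stated leading term.

(iii) We have $f'(u)=-(\alpha+1)(\alpha+2)s^{-2}+\cdots$.
Thus the leading exponent $r$ of $w$ satisfies $r(r-1)=(\alpha+1)(\alpha+2)$.
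\end{proof}

The coefficients with $\mu>0$ obey the recurrence
\begin{equation}\label{rec}
(\mu+1)(\mu-2\alpha-2)a_\mu=\dot a_{\mu-2}-(\mu-\alpha-1)ca_{\mu-1}-R_\mu,
\end{equation}
where $R_\mu$ is the coefficient of $s^{\mu-\alpha-2}$ in $f\bigl(\sum_{\nu<\mu}a_\nu s^{\nu-\alpha}\bigr)$.
For $m=2,3$ it follows that only integer exponents occur.

\begin{proposition}\label{PropWave}
If the speeds of all poles of $u$ are complex numbers, then they have a common value $c$, and $u_t+cu_x=0$.
\end{proposition}

\begin{proof}
Consider $J_1=u_xu_{tx}-u_tu_{xx}$ and $J_2=u_xu_{tt}-u_tu_{tx}$.
At a pole with speed~$c$, the element $w=u_t+cu_x=\delta u$ solves the linearized equation and is $O(s^{-\alpha})$.
By lemma~\ref{LemPoles}(iii), $w=\eta s^{\alpha+2}+\cdots$, where $\eta=0$ only if $w=0$. Therefore
\[
J_1=u_xw_x-wu_{xx}=-\alpha(2\alpha+3)a_0\eta+o(1),\qquad J_2+cJ_1=u_x\,\delta w-ww_x=o(1).
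\]
Together with lemma~\ref{LemPoles}(i), this shows that $J_1,J_2\in K$.
If $J_1=0$, then $\eta=0$ and $w=0$.
If $J_1\ne0$, all poles have the speed $-J_2/J_1$. Then $w$ has no poles and vanishes at the poles of~$u$, so again $w=0$.
The equation $w=0$ implies that every pole has the speed~$c$.
\end{proof}

\section{Closed-form solutions of the Fisher equation}\label{SecFisher}

Complex scalings of $t$ and $x$ and an affine change of $u$ reduce any equation~\eqref{eq},
where $f$ is quadratic with distinct roots, to the Fisher equation
\begin{equation}\label{Fisher}
U_t=U_{xx}+U(1-U).
\end{equation}
We put $U=\frac12+6u$ and obtain $u_t=u_{xx}-6u^2+g/2$ with $g=1/12$.
At a pole with speed $c=5b$, recurrence~\eqref{rec} gives
\begin{gather*}
a_0=1,\quad a_1=-b,\quad a_2=-\frac{b^2}{12},\quad a_3=\frac{\dot b-b^3}{12},\quad
a_4=\frac{19b\dot b}{120}-\frac{7b^4}{48}+\frac g{20},\\
a_5=-\frac{\ddot b}{72}+\frac{229b^2\dot b}{360}-\frac{79b^5}{144}+\frac{11gb}{60}.
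\end{gather*}
For $\mu=6$ it becomes the compatibility condition $\dot a_4-27ba_5-b^2a_4+6a_3^2=0$, i.e.,
\begin{equation}\label{compat}
8b\,\delta^2b+3(\delta b)^2-270b^3\delta b+225b^6-75gb^2=0,\qquad \delta=\p_t+5b\p_x .
\end{equation}
This is a partial differential equation for the closed-form function $b\in K$.
If $b\ne0$, the variables $z=b^2$ and $y=\delta b/(5b)$ bring it to the form
\begin{equation}\label{plane}
\tfrac85\delta z=16zy,\qquad \tfrac85\delta y=-11y^2+54zy-9z^2+3g.
\end{equation}
The trajectories $y=S(z)$ of this system are governed by the equation
\begin{equation}\label{Abel}
16zSS'+11S^2-54zS+9z^2-3g=0.
\end{equation}

\begin{lemma}\label{LemAbel}
Equation~\eqref{Abel} has exactly two formal Puiseux solutions at $z=\infty$, namely
\[
S_\lambda=\lambda z+\frac{3g}{22\lambda-54}\,z^{-1}+\cdots\in\CC((z^{-1})),\qquad \lambda=1\pm\sqrt{2/3}.
\]
Neither of them is algebraic over $\CC(z)$.
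\end{lemma}

\begin{proof}
A leading exponent $r>1$ would require $16r+11=0$, and for $r<1$ the term $9z^2$ is not balanced.
So the leading term is $\lambda z$ with $27\lambda^2-54\lambda+9=0$.
The coefficient of $z^r$, $r<1$, is determined by a linear equation, where it is multiplied by
\begin{equation}\label{nonres}
(16r+38)\lambda-54 .
\end{equation}
This number is nonzero for every rational $r$ because $\lambda$ is irrational. The first assertion follows.

Suppose that $S_\lambda$ is algebraic. Its conjugates also solve~\eqref{Abel}, so its degree is at most two.
It has no pole over a finite point $z_0\ne0$, where the term $16zSS'$ would dominate.
A pole over $z_0=0$ would have the exponent $-11/16$, which is impossible in degree at most two.
Hence the trace of $S_\lambda$ is a polynomial.
But the coefficient of $z^{-1}$ is nonzero both in $S_\lambda$ and in the sum of the two series.
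\end{proof}

\begin{lemma}\label{LemSpeed}
Every closed-form solution of~\eqref{compat} is constant.
\end{lemma}

\begin{proof}
Suppose not. By lemma~\ref{LemFamily} we may assume that $b\in F_1\setminus K_1$ for a differential curve $F_1/K_1$.
We work at a pole of $b$, with uniformizer $\zeta$, and put $\omega=\delta\zeta/\zeta$.
Since $\delta a=O(b)$ for $a\in K_1$, every nonzero $w\in K_1((\zeta))$ satisfies
\[
\delta w/w=v(w)\omega+o(\omega)+O(b).
\]
If $\omega=o(z)$, then $y=\delta z/(10z)=o(z)$ and $\delta y=o(z^2)$, contrary to~\eqref{plane}.
Thus $z=O(\omega)$ and $10y=v(z)\omega+o(\omega)$, and we obtain
\begin{equation}\label{logder}
\frac85\frac{\delta w}w=16\frac{v(w)}{v(z)}\,y+o(y).
\end{equation}
For $w=y$, the second equation in~\eqref{plane} yields $(16r+11)y^2-54zy+9z^2=o(y^2)$, where $r=v(y)/v(z)\ge1$.
It follows that $r=1$ and $y=\lambda z+o(z)$ with $\lambda$ as in lemma~\ref{LemAbel}.

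Now put $w=y-S_\lambda(z)$. Equations~\eqref{plane} and~\eqref{Abel} imply
\[
\tfrac85\delta w=-\bigl(11(y+S_\lambda)-54z+16zS_\lambda'\bigr)w=-\bigl((38\lambda-54)z+o(z)\bigr)w.
\]
If $w\ne0$, comparison with~\eqref{logder} shows that~\eqref{nonres} vanishes for $r=v(w)/v(z)$, which is impossible.
Hence $y=S_\lambda(z)$.
The elements $y,z\in F_1$ are algebraically dependent over~$K_1$, and $z$ has a pole.
Therefore the formal series $S_\lambda$ satisfies a nonzero polynomial equation over $K_1[z]$.
Expanding its coefficients in a $\CC$-basis of $K_1$, we get such an equation over $\CC[z]$.
This contradicts lemma~\ref{LemAbel}.
\end{proof}

\begin{theorem}\label{ThFisher}
The closed-form solutions of the Fisher equation~\eqref{Fisher} are exactly the solutions with $U_x=0$ or $U_t=0$ and the functions
\begin{gather*}
U=\theta^2\varphi(\theta),\qquad \theta=\exp\Bigl(\frac{5t}6\pm\frac x{\sqrt6}\Bigr),\\
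U=1-\theta^2\varphi(\theta),\qquad \theta=\exp\Bigl(-\frac{5t}6\pm\frac{ix}{\sqrt6}\Bigr),
\end{gather*}
where $\varphi''=6\varphi^2$.
\end{theorem}

\begin{proof}
Let $U$ be closed-form and $U_x\ne0$.
By lemma~\ref{LemSpeed}, each pole has a constant speed $c=5b$, and~\eqref{compat} gives $b^2(3b^4-g)=0$.
By proposition~\ref{PropWave}, $U_t+cU_x=0$, where $c$ is $0$, $\pm5/\sqrt6$ or $\pm5i/\sqrt6$.
For $c\ne0$ the stated substitutions reduce~\eqref{Fisher} to $\varphi''=6\varphi^2$, as in~\cite{AZ}.
Conversely, $\varphi$ and the solutions depending only on $t$ or only on $x$ satisfy first-order algebraic equations with constant coefficients.
So all the listed solutions are closed-form.
\end{proof}

\section{Closed-form solutions for cubic sources}\label{SecCubic}

A scaling of $t$ and a complex affine change of $u$ reduce any equation~\eqref{eq} with $m=3$ to
\begin{equation}\label{cubic}
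3u_t=u_{xx}-2P(u),\qquad P(u)=u^3+pu+q.
\end{equation}
The factor $3$ does not affect lemma~\ref{LemPoles} or proposition~\ref{PropWave}.
We associate with~\eqref{cubic} the linear system
\begin{equation}\label{lin}
\ell_t=\ell_{xx},\qquad \ell_{xxx}+p\ell_x+q\ell=0.
\end{equation}
If the roots $r_j$ of $P$ are distinct, its general solution is $\ell=\sum_{j=1}^3C_j\exp(r_jx+r_j^2t)$.

\begin{theorem}\label{ThCubic}
Up to the reflection $x\mapsto-x$, the closed-form solutions of~\eqref{cubic} are exactly the following:

{\rm(i)} the solutions with $u_x=0$ or $u_t=0$;

{\rm(ii)} $u=\ell_x/\ell$, where $\ell\ne0$ solves~\eqref{lin};

{\rm(iii)} for $q=0$ only, $u=\ell_x\varphi(\ell)$, where $\ell$ solves~\eqref{lin} and $\varphi''=2\varphi^3$.
\end{theorem}

Family (ii) goes back to~\cite{KT}.
Family (iii) consists of the solutions from~\cite{AHB,CM,FS} as completed in the appendix of~\cite{VPS}.
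Substitution shows that these functions solve~\eqref{cubic}, and they are evidently closed-form.
For the converse, we take a closed-form solution with $u_tu_x\ne0$ and place it on a differential curve $F/K$ by lemma~\ref{LemFamily}.

\subsection{A differential polynomial without poles}

Put
\begin{gather*}
W=u_x+u^2,\qquad G=u_{xx}+3uu_x+P(u),\\
N=uu_{tt}-2u_t^2-(pu+3q)u_t-qP(u).
\end{gather*}
Equation~\eqref{cubic} can be written as $3u_t=3W_x-2G$ or as $3u_t=G-3(uW+pu+q)$.
For a solution with $G=0$ we thus have
\begin{equation}\label{Gzero}
u_t=W_x=-uW-pu-q,\qquad W_t=-W^2-pW-qu,
\end{equation}
and elimination of $W$ gives $N=0$.
Moreover, the system $\ell_x=u\ell$, $\ell_t=W\ell$ is then compatible and implies~\eqref{lin}. So $G=0$ leads to case~(ii).

At a pole we have $u=\varepsilon/s+\cdots$, where $\varepsilon=\pm1$ will be called the \emph{sign} of the pole. Put $\beta=\varepsilon c$.
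The reflection of $x$ reverses the signs and preserves $\beta$, $\delta$ and~$N$.
We write local expansions for $\varepsilon=1$. Those for $\varepsilon=-1$ are obtained by reflection.
Substitution into~\eqref{cubic} gives
\[
u=\frac1s-\frac\beta2-\Bigl(\frac{\beta^2}4+\frac p3\Bigr)s+\Bigl(\frac{3\dot\beta}8-\frac{P(\beta)}2\Bigr)s^2+O(s^3)
\]
and the compatibility condition $\beta(\dot\beta-P(\beta))=0$.
We call the pole \emph{stationary} if $\beta=0$ and \emph{moving} otherwise. At a moving pole
\begin{equation}\label{transport}
\dot\beta=\beta_t+\varepsilon\beta\beta_x=P(\beta).
\end{equation}

Consider a moving pole. Let $\ell=s-\beta s^2/2+O(s^3)\in k[[s]]$ solve the second equation in~\eqref{lin}.
The series $\ell_t-\ell_{xx}-(\beta^2+p)\ell$ solves the same equation and is $O(s^3)$ by~\eqref{transport}, so it vanishes.
Hence $U=\ell_x/\ell$ is a formal solution of~\eqref{cubic} with $G=0$.
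By lemma~\ref{LemPoles}(iii), applied to $u-U$,
\[
u=U+hs^3+O(s^4),
\]
where $h=0$ only if $u=U$. In particular, $G=O(s)$ for the solution~$u$.
The computation in the appendix gives
\begin{gather}\label{Nexp}
\begin{split}
N={}&20\beta^2h-\bigl(10\beta\dot h+(80\beta^3+5q)h\bigr)s\\
&+\bigl(\ddot h+(42\beta^2-p)\dot h+(180\beta^4+20p\beta^2+\tfrac{105}2q\beta)h\bigr)s^2+O(s^3).
\end{split}
\end{gather}
Thus $N$ and all its derivatives are regular at the moving poles.

\begin{lemma}\label{LemCases}
Either $G=0$ up to reflection, or all poles are moving, both signs occur and $N\in K\setminus\{0\}$.
\end{lemma}

\begin{proof}
By proposition~\ref{PropWave} there is a moving pole.
If $N=0$, then $h=0$ there by~\eqref{Nexp}, and so $G=0$ up to reflection. Assume that $N\ne0$.

At a stationary pole, $\p_t=\delta$, and $u_t=\eta s^3+\cdots$ with $\eta\ne0$ by lemma~\ref{LemPoles}(iii).
Hence $N=-qP(u)+O(s^2)$ and $N_t=-3q\eta s+O(s^2)$.
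If such a pole existed, then $N$ (for $q=0$) or $N_t$ (for $q\ne0$) would be a nonzero element of $F$ with a zero and no poles.
Therefore all poles are moving, and $N\in K$.
If they all have the same sign, we make it positive by reflection. Then $G$ has no poles and vanishes at the poles of~$u$, so $G=0$.
\end{proof}

It remains to study the second alternative. Put $A=N_x/N$ and $B=N_t/N$, so that
\begin{equation}\label{closed}
A_t=B_x.
\end{equation}
At each pole put $\lambda=\dot h/h$.
Since $N\in K$, lemma~\ref{LemNormal} identifies the three coefficients in~\eqref{Nexp} with $N$, $\varepsilon N_x$ and $N_{xx}/2$.
Using also $\delta N/N=\lambda+2P(\beta)/\beta$, we obtain
\begin{gather}
\lambda=-2\varepsilon\beta A-8\beta^2-\frac q{2\beta},\label{R1}\\
B+3\varepsilon\beta A=2p-6\beta^2+\frac{3q}{2\beta},\label{R2}\\
10\beta^2(A_x+A^2)=\dot\lambda+\lambda^2+(42\beta^2-p)\lambda+180\beta^4+20p\beta^2+\tfrac{105}2q\beta.\label{R3}
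\end{gather}

\subsection{The case $q\ne0$}

We show that the second alternative of lemma~\ref{LemCases} cannot occur.
Take any positive pole and any negative pole, with the values $\beta_1$ and $\beta_2$ of~$\beta$.
If $\beta_1+\beta_2=0$, the two equations~\eqref{R2} imply $q=0$.
So the speeds $\beta_1$ and $-\beta_2$ are different, and the same equations show that $A,B\in\CC(\beta_1,\beta_2)$.

Suppose that $\beta_1$ and $\beta_2$ are not both constant. We apply lemma~\ref{LemFamily} to this closed-form pair.
Relations~\eqref{transport} and~\eqref{closed}--\eqref{R3}, where $\lambda$ is defined by~\eqref{R1}, then hold on a new differential curve $F_1/K_1$.
After a reflection if necessary, $\beta=\beta_1\notin K_1$ and $\varepsilon=1$.
Consider a zero of~$\beta$. There
\[
\beta_t+\beta\beta_x=q+o(1),\qquad B+3\beta A=\frac{3q}{2\beta}+O(1).
\]
The first relation shows that the place is not fixed.
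We rescale the valuation so that $v(\beta)=1$ and use~\eqref{order} and lemma~\ref{LemNormal}.

1. Let $e(\p_t)>0$. Then $e(\p_x)\le e(\p_t)$, so $\beta\beta_x=o(\beta_t)$ and $\beta_t=q+o(1)$.
Thus $\p_t$ lowers nonzero valuations by exactly~$1$, and $\p_x$ lowers valuations by at most~$1$.
If $v(A)<-1$, then $v(B)>v(A)$ and $v(B_x)>v(A_t)$, contrary to~\eqref{closed}.
Hence $A=O(\beta^{-1})$ and $\lambda=-q/(2\beta)+O(1)$.
The left-hand side of~\eqref{R3} is $O(1)$, whereas the right-hand side has the leading term $\frac34q^2\beta^{-2}$.

2. Let $e(\p_t)=0$. Then $\beta\beta_x=q+o(1)$, so $\p_x$ lowers nonzero valuations by exactly~$2$.
If $v(A)<-2$, then $v(B)=v(A)+1$ and $v(B_x)<v(A_t)$.
Hence $v(A)\ge-2$, and~\eqref{closed} forces $v(B)\ge0$.
The leading terms of $A$ and $\lambda$ are therefore $q/(2\beta^2)$ and $-3q/(2\beta)$.
The left- and right-hand sides of~\eqref{R3} have the leading terms $-\frac{15}2q^2\beta^{-2}$ and $\frac{15}4q^2\beta^{-2}$, respectively.

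Both cases are contradictory, so all poles of $u$ have constant speeds.
By proposition~\ref{PropWave} the speeds coincide. This is impossible since $\beta_1\ne-\beta_2$.

\subsection{The case $q=0$}

Now~\eqref{transport} and~\eqref{R1}--\eqref{R3} hold at every pole with $\varepsilon$ replaced by $1$ and $\beta$ replaced by the speed $c\ne0$.
For the speed $c\in K$ of some pole, put $Q=u_t+cu_x+c_xu$. Differentiation in view of~\eqref{cubic} gives
\begin{gather}\label{Qeq}
3Q_t-Q_{xx}+(2P'(u)+6c_x)Q=M_1u_x+M_2u,\\
M_1=3(c_t-c_{xx}+2cc_x),\qquad M_2=3c_{tx}-c_{xxx}+6c_x^2-4pc_x.\nonumber
\end{gather}
We will prove that
\begin{equation}\label{goal}
Q=0,\qquad c_x=c^2+p,\qquad c_t=0.
\end{equation}
The third equality follows from the second one and~\eqref{transport}. Together these two imply $M_1=M_2=0$.

1. Suppose that all poles have the same speed~$c$.
At each of them $Q=\delta u+c_x(su_x+u)+O(1)=O(1)$, so $Q\in K$.
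The terms with $s^{-2}$ in~\eqref{Qeq} give $6Q=-\varepsilon M_1$.
Since both signs occur, $Q=M_1=0$, and then $M_2=0$.
With $c_t=P(c)-cc_x$, these conditions become
\[
c_{xx}=cc_x+P(c),\qquad (c_x-c^2-p)(c_x+2c^2)=0.
\]
If $c_x=-2c^2$, the first equation gives $9c^2=p$. Then $c_x=0$ and $c=0$, which is excluded. So~\eqref{goal} holds.

2. Suppose that there are two different speeds $c$ and~$d$. By~\eqref{R2} and~\eqref{R1},
\[
A=-2(c+d),\qquad B=2p+6cd,
\]
and $\lambda=4c(d-c)$ at a pole with speed~$c$. Equation~\eqref{closed} reads $c_t+d_t=-3(cd)_x$.
We use it and~\eqref{transport} to eliminate the $t$-derivatives from~\eqref{R3}, written for both poles:
\[
(2c-d)c_x+cd_x=c\Omega,\qquad dc_x+(2d-c)d_x=d\Omega,\qquad \Omega=2c^2-5cd+2d^2-p.
\]
It follows that $2(c-d)c_x=c\Omega$ and $2(d-c)d_x=d\Omega$. Hence $(cd)_x=0$ and
\[
0=c_t+d_t=P(c)+P(d)-\tfrac12(c+d)\Omega=\tfrac32(c+d)(cd+p).
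\]
If $d=-c$, then $c_x=0$ and $\Omega=9c^2-p=0$. In this case $c$ is constant and $P(c)=10c^3\ne0$, contrary to~\eqref{transport}.
Therefore $cd=-p$, which gives $\Omega=2(c-d)^2$, $c_x=c^2+p$ and $\lambda=-4c_x$.

It remains to show that $Q=0$. Using the symmetry $u\mapsto-u$, we may assume that a pole with speed $c$ is positive.
Let $U$ be the formal solution attached to it, and $Z=U_x+U^2+cU$. Here $c$ is regarded as an element of~$F$.
Equations~\eqref{Gzero} for $U$ and the equality $c_x=c^2+p$ imply
\[
U_t+cU_x+c_xU=Z_x=(c-U)Z.
\]
A nonzero solution of the last equation has a simple pole, but $Z$ is regular. So $Z=0$, and $U$ does not contribute to~$Q$.
From $u=U+hs^3+O(s^4)$ we get
\[
Q=(\dot h+4c_xh)s^3+O(s^4)=O(s^4).
\]
As $M_1=M_2=0$, lemma~\ref{LemPoles}(iii) applied to~\eqref{Qeq} yields $Q=0$.

We have proved~\eqref{goal}. It shows that $c$ is algebraic over $\CC\langle u\rangle$.
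The original function $u$ thus satisfies~\eqref{goal} with a meromorphic function $c(x)$.
Define $\ell$ by the equations
\[
\ell_x=\exp\Bigl(-pt-\int c\,dx\Bigr),\qquad \ell_t=-c\ell_x,
\]
which are compatible because $c_x=c^2+p$.
Then $\ell$ solves~\eqref{lin}, and the operator $\p_t+c\p_x$ annihilates both $\ell$ and $u/\ell_x$.
Hence $u=\ell_x\varphi(\ell)$, and~\eqref{cubic} reduces to $\varphi''=2\varphi^3$.
Theorem~\ref{ThCubic} is proved.

\section{Sources of higher degree}\label{SecHigh}

After a shift of $u$ we can write $f=f_m(u^m+\kappa u^{m-2}+\cdots)$.
In terms of the roots $r_j$ of~$f$, we have $2m\kappa=-\sum_{i<j}(r_i-r_j)^2$.
Let $\rho$ be the coefficient of $u^{-1}$ in the expansion of $\bigl(-2\int f\,du\bigr)^{1/2}$ at $u=\infty$.
It is defined up to sign, and $\rho=0$ for even~$m$.

\begin{theorem}\label{ThHigh}
Let $m=4$ or $m\ge6$, and $\kappa\ne0$. Every closed-form solution of~\eqref{eq} with $u_x\ne0$ satisfies $u_t+cu_x=0$, where
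\[
c=0\qquad\mbox{or}\qquad c=\pm\frac{(m+3)(m-1)^2}{4(m+1)}\,\frac\rho\kappa.
\]
In particular, for even $m$ the closed-form solutions are exactly the solutions with $u_x=0$ or $u_t=0$.
\end{theorem}

\begin{proof}
By lemma~\ref{LemFamily} and proposition~\ref{PropWave}, it suffices to show that each pole has one of the stated speeds.
The product $u_xu_t=u_x(u_{xx}+f(u))$ is an $x$-derivative. Taking the coefficient of $s^{-1}$, we get
\begin{equation}\label{res}
c\Res u_x^2=\Res(u_x\,\delta u).
\end{equation}
Only the coefficients $a_\mu$ with $\mu\le1+2\alpha$ enter~\eqref{res}.
This range lies below both $2+2\alpha$ and~$3$.
The coefficients with $\mu<1$ are complex numbers, so the dotted term in~\eqref{rec} vanishes in this range.
By induction,
\[
u=a_0s^{-\alpha}\Bigl(\sum_{i\alpha+j\le1+2\alpha}a_{ij}c^js^{i\alpha+j}+o(s^{1+2\alpha})\Bigr),
\]
where $i,j$ are nonnegative integers and the numbers $a_{ij}\in\CC$ depend only on $f$ and~$a_0$.
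Recurrence~\eqref{rec} gives $a_{00}=1$, $a_{10}=a_{11}=0$ and
\[
a_{01}=-\frac\alpha{2(2\alpha+1)},\qquad
a_{20}=-\frac{\alpha(\alpha+1)\kappa}{2(2\alpha+1)a_0^2},\qquad
a_{21}=\frac{\alpha(5\alpha+1)}{2(\alpha+1)(2\alpha+1)}\,a_{20}.
\]

For the degrees considered, neither $\alpha$ nor $2\alpha$ is an integer.
A contribution to $\Res(u_x\,\delta u)$ requires $i\alpha+j=2\alpha$ with $j\ge1$, so this residue is zero.
A contribution to $\Res u_x^2$ requires $i\alpha+j=2\alpha+1$, so that $j=0$ or $(i,j)=(2,1)$.
The terms with $j=0$ are those of the formal stationary solution defined by $u_x=\pm\bigl(-2\int f\,du\bigr)^{1/2}$.
For that solution $\Res u_x^2$ is the residue of $u_x\,du$, which equals $\mp\alpha\rho$.
The terms with $(i,j)=(2,1)$ contribute
\[
2\alpha a_0^2\bigl((1-\alpha)a_{20}a_{01}-(1+\alpha)a_{21}\bigr)c=\frac{\alpha^3(\alpha+1)}{2\alpha+1}\,\kappa c.
\]
Thus~\eqref{res} becomes $c\bigl(\alpha^2(\alpha+1)\kappa c\mp(2\alpha+1)\rho\bigr)=0$, as required.
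\end{proof}

\section{Variable coefficient equations and singular reduction operators}\label{SecAppl}

The class of closed-form functions is stable under elementary changes of variables.
To see this, one pulls a tower back and adjoins it to a tower containing the change of variables;
both kinds of steps are preserved.
Therefore the mappings between classes of equations used in~\cite{VPS} to transfer solutions also transfer completeness,
whenever they and their inverses are elementary.
Consider, for example, the equations
\begin{equation}\label{varcoef}
\psi^2u_t=(\psi^2u_x)_x+\nu e^{(1-m)\sigma x}\psi^{m+1}u^m,\qquad \psi_{xx}+r\psi=0,
\end{equation}
where $\psi=\psi(x)\ne0$, and $\nu\ne0$, $\sigma$ and $r$ are constants.
The substitution
\begin{equation}\label{subst}
u=\frac{e^{\sigma x}}{\psi(x)}\,V(t,x+2\sigma t),
\end{equation}
which is composed of transformations from~\cite{VPS}, reduces~\eqref{varcoef} to $V_t=V_{xx}+\nu V^m+(r+\sigma^2)V$.

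\begin{corollary}
Let $m=3$, or let $m=2$ and $r+\sigma^2\ne0$.
The closed-form solutions of~\eqref{varcoef} are exactly the functions~\eqref{subst},
where $V$ is given, after normalization of its equation, by theorem~\ref{ThCubic} or theorem~\ref{ThFisher}, respectively.
\end{corollary}

A solution invariant under a singular reduction operator $\p_x+\eta(t,x,u)\p_u$ satisfies
$u_x=\eta$ and $u_t=\eta_x+\eta\eta_u+f(u)$.
If $\eta$ is algebraic in $u$ with closed-form coefficients, such a solution is obtained by one step of kind~(a).
This gives information on the no-go case.

\begin{corollary}
Let $f$ be as in theorem~\ref{ThFisher}, \ref{ThCubic} or~\ref{ThHigh}, and let $\p_x+\eta\p_u$ be a reduction operator of~\eqref{eq}.
Suppose that $\eta$ and $u$ satisfy a nonzero polynomial relation whose coefficients form a closed-form tuple of functions of $t$ and~$x$.
Then every solution invariant under this operator is among the solutions described in the corresponding theorem.
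\end{corollary}

\section{Conclusion}

For the Fisher equation and for all cubic sources, Lie reductions and regular nonclassical reductions already give every closed-form solution.
No ansatz within the functions of definition~\ref{DefClosed} can enlarge these lists.
For generic sources of even degree $m\ge4$, no closed-form solution depends on both variables.
For generic sources of odd degree $m\ge7$, the problem is reduced to the traveling wave equation with a single speed, up to reflection.
We have not decided which solutions of that ordinary differential equation are closed-form.

Three kinds of polynomial sources are not covered.
For a quadratic with a double root we have $g=0$. The series $S_\lambda=\lambda z$ is then algebraic, and poles can move along parabolas.
For $m=5$, condition~\eqref{res} contains $\dot c$ and no longer forces the speed to be constant.
For $m\ge4$ with $\kappa=0$, this condition can be empty, as happens for $f=u^m$ with $m\ne5$.
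In the first two cases the method would require new differential polynomials without poles.
It also remains open to classify solutions given only in parametric form, and all differentially algebraic solutions of~\eqref{eq}.

\appendix

\section{Expansion of $N$ at a moving pole}

We take $\varepsilon=1$, write $P=P(\beta)$, and use $\p_t=\delta-\beta\p_s$ and $\dot\beta=P$. Then
\begin{gather*}
U=s^{-1}-\tfrac12\beta-\bigl(\tfrac14\beta^2+\tfrac13p\bigr)s+O(s^2),\\
U_t=\beta s^{-2}-\bigl(\tfrac14\beta^3+\tfrac16p\beta+\tfrac12q\bigr)+O(s),\qquad
U_{tt}=2\beta^2s^{-3}+Ps^{-2}+O(1).
\end{gather*}
The difference $w=u-U$ satisfies $3w_t=w_{xx}-(6U^2+2p)w+O(s^5)$, whence
\begin{gather*}
w=hs^3-\tfrac52\beta hs^4+w_5s^5+O(s^6),\qquad 14w_5=3\dot h+\bigl(\tfrac{87}2\beta^2-2p\bigr)h,\\
w_t=-3\beta hs^2+(\dot h+10\beta^2h)s^3-\tfrac52(Ph+\beta\dot h+2\beta w_5)s^4+O(s^5),\\
w_{tt}=6\beta^2hs-(3Ph+6\beta\dot h+30\beta^3h)s^2+(\ddot h+20\beta^2\dot h+30\beta Ph+20\beta^2w_5)s^3+O(s^4).
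\end{gather*}
The polynomial $N$ vanishes on $U$, and its terms which are nonlinear in $w$ are $O(s^4)$. Therefore
\[
N=Uw_{tt}+U_{tt}w-(4U_t+pU+3q)w_t-(pU_t+pq+3qU^2)w+O(s^4).
\]
Substituting the above series into this expression, we obtain~\eqref{Nexp}.

\end{document}
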